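\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{hy}[lem]{Hypothesis}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmkA}{Remark}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\Zen}{\mathrm{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\Cy}{\mathsf{C}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

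\title{The H\'ethelyi--K\"ulshammer conjecture on the number of characters in a block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime. In 2000, H\'ethelyi and K\"ulshammer conjectured that every $p$-block of positive defect contains at least $2\sqrt{p-1}$ irreducible characters. We prove the stronger bound $\min_{e\mid p-1}\,(e+(p-1)/e)$, which is attained for every $p$. Our proof is unconditional for $p$-solvable groups. For arbitrary finite groups it uses the blockwise Alperin weight conjecture, a proof of which was announced in September 2026.

\medskip
\noindent\textbf{Keywords}\ \ blocks, Brauer characters, projective characters, linear groups.\\
\textbf{2020 MR Subject Classification}\ \ Primary 20C20, 20C15, 20C25.
\end{abstract}

\section{Introduction}

A block with few characters is expected to have a small defect group. This is Problem 21 on Brauer's list \cite{brauer}, and a basic part of it is to find how the number of characters grows with the prime.

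For the characters of a whole group of order divisible by a prime $p$, the growth is well understood. L.~H\'ethelyi and B.~K\"ulshammer \cite{hk} proved that a solvable group of this kind has at least $2\sqrt{p-1}$ conjugacy classes; T.~Keller \cite{keller} removed solvability for large $p$, and A.~Mar\'oti \cite{maroti} removed it for all $p$; G.~Malle and A.~Mar\'oti \cite{mm} obtained the same bound for the characters of $p'$-degree; B.~\c{C}\i narc\i\ and T.~Keller \cite{ck} conjectured that $2\sqrt{p-1}$ can be raised to
\[
 \sigma(p)=\min\Big\{\,e+\frac{p-1}{e}\ :\ e \text{ is a positive divisor of } p-1\Big\},
\]
and proved this for solvable groups and for large $p$.

In \cite{hk} it is also conjectured that every $p$-block of positive defect contains at least $2\sqrt{p-1}$ irreducible characters. For cyclic defect groups this follows from E.~Dade's theory \cite{dade66}. N.~Hung and A.~Schaeffer Fry \cite{hs} proved it for principal blocks, and with C.~Vallejo \cite{hsv} they obtained the bound for the height zero characters of principal blocks. As far as we know, the conjecture has remained open for nonprincipal blocks, even in solvable groups. In this paper we treat arbitrary blocks, and we do so with the bound $\sigma(p)$.

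We need some notation to state the results. For a block $B$, let $k(B)$, $k_0(B)$ and $l(B)$ be the numbers of its irreducible characters, irreducible characters of height zero, and irreducible Brauer characters. The \emph{blockwise Alperin weight conjecture} \cite{alperin} says that $l(B)$ is the number of conjugacy classes of $B$-weights. The \emph{Alperin--McKay conjecture} says that $k_0(B)=k_0(b)$, where $b$ is the Brauer correspondent of $B$ in the normalizer of a defect group. If $\alpha$ is a complex $2$-cocycle of a group $E$ and $H\le E$, then $k_\alpha(H)$ is the number of irreducible $\alpha$-projective characters of $H$. For an $\F_pE$-module $V$ we put
\[
 K(E,V,\alpha)=\sum_{v\in V/E}k_\alpha(E_v),
\]
where $v$ runs over representatives of the $E$-orbits and $E_v$ is the stabilizer of $v$.

\begin{mainthm}\label{thmA}
Let $B$ be a $p$-block of a finite group $G$ with defect group $D>1$.
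\begin{description}
\item[(1)] If the blockwise Alperin weight conjecture holds for the blocks of $\Cen_G(u)$ whenever $u\in\Zen(D)$ and $u^p=1$, then $k(B)\ge\sigma(p)$.
\item[(2)] If the Alperin--McKay conjecture holds for $B$, then $k_0(B)\ge\sigma(p)$.
\end{description}
\end{mainthm}

\begin{maincor}\label{corB}
Let $p$ be a prime.
\begin{description}
\item[(1)] Every $p$-block $B$ of positive defect of a $p$-solvable group satisfies $k_0(B)\ge\sigma(p)$.
\item[(2)] Every finite group of order divisible by $p$ has at least $\sigma(p)$ irreducible characters of $p'$-degree, and so at least $\sigma(p)$ conjugacy classes.
\item[(3)] Granting the proof of the blockwise Alperin weight conjecture in \cite{openai}, every $p$-block $B$ of positive defect of every finite group satisfies $k(B)\ge\sigma(p)\ge2\sqrt{p-1}$.
\end{description}
\end{maincor}

Both statements come from the following result, which depends on neither conjecture.

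\begin{mainthm}\label{thmC}
Let $E$ be a finite $p'$-group, $V$ a nonzero finite $\F_pE$-module, and $\alpha$ a complex $2$-cocycle of $E$. Then $K(E,V,\alpha)\ge\sigma(p)$.
\end{mainthm}

\begin{rmkA}
For $e\mid p-1$, the Frobenius group $\Cy_p\rtimes\Cy_e$ (read as $\Cy_p$ if $e=1$) has a single $p$-block, with $e+(p-1)/e$ characters. So all these bounds are attained for every prime. Part (2) of Corollary \ref{corB} is the inequality conjectured in \cite{ck}; we do not study the cases of equality. The preprint \cite{openai} is used only in part (3), as a black box that we have not verified.
\end{rmkA}

Our starting point is the method by which F.~Jiang and Y.~Zeng \cite{jz} classified the groups with two nonlinear irreducible Brauer characters. They write the number of Brauer characters of an affine group as a sum, over orbits, of the numbers of Brauer characters of stabilizers. A small sum forces both few orbits and small summands, and they then examine imprimitive, semilinear and exceptional linear groups in turn. For a block, the corresponding sum runs over the orbits of the inertial quotient on $\Omega_1(\Zen(D))$, and its summands are the numbers of Brauer characters of local blocks.

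For trivial $\alpha$, sums of this kind are estimated in \cite{hk,keller,maroti}. The new obstacle is that $k_\alpha(E)$ can be $1$ for arbitrarily large groups $E$. We deal with it in two steps. An induction that works for all cocycles at once removes the imprimitive modules with no loss in the bound. In a primitive group, the cocycle can interfere with the scalars only through a small cyclic quotient.

All groups below are finite. Section 2 contains the auxiliary results. Section 3 describes a minimal counterexample to Theorem \ref{thmC}, and Section 4 rules out the primitive linear groups that remain. The main results are deduced in Section 5. We use the classification of finite simple groups through the results that we quote.

\section{Auxiliary results}

Our notation is that of \cite{isaacs,navarro} for characters and blocks, and that of \cite{atlas} for covering groups. We write $k(H)$ for the number of conjugacy classes of $H$.

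\subsection{Projective characters}

Given a cocycle $\alpha$ of $E$, we fix a central extension $\wh E$ of $E$ by a cyclic group $A$ of order dividing $|E|$, and a faithful $\lambda\in\Irr(A)$ which affords the class of $\alpha$. The preimage of $H\le E$ is denoted by $\wh H$. Thus $k_\alpha(H)=|\Irr(\wh H|\lambda)|$, and this number is $k(H)$ if $H$ has trivial Schur multiplier.

Let $N\unlhd E$, and let $\theta\in\Irr(\wh N|\lambda)$ have stabilizer $E_\theta$. By the theory of character triples \cite[Chapter 11]{isaacs}, there is a cocycle $\alpha_\theta$ of $E_\theta/N$ such that
\begin{equation}\label{eq:triple}
 |\Irr(\wh H|\theta)|=k_{\alpha_\theta}(H/N)\qquad\text{whenever } N\le H\le E_\theta .
\end{equation}

Part (1) of the first lemma is the projective form of an inequality of Ernest \cite{ernest}. Part (2) is the analogue, for projective characters, of the count used in \cite{jz}.

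\begin{lem}\label{lem:count}
Let $V$ be an $\F_pE$-module with dual $V^*$, and let $H\le E$.
\begin{description}
\item[(1)] $k_\alpha(H)\le|E:H|\,k_\alpha(E)$.
\item[(2)] $K(E,V,\alpha)=|\Irr(V^*\rtimes\wh E\,|\,\lambda)|$.
\item[(3)] $K(H,V,\alpha)\le|E:H|\,K(E,V,\alpha)$.
\item[(4)] If $V=W\oplus U$ as $E$-modules, then $K(E,V,\alpha)=\sum_{u\in U/E}K(E_u,W,\alpha)$.
\item[(5)] If $N=\Cen_E(V)$ and $\theta\in\Irr(\wh N|\lambda)$, then $K(E,V,\alpha)\ge K(E_\theta/N,V,\alpha_\theta)$.
\end{description}
\end{lem}
\begin{proof}
Let $\chi\in\Irr(\wh E|\lambda)$. Every irreducible constituent of $\chi_{\wh H}$ has degree at least $\chi(1)/|E:H|$, so there are at most $|E:H|$ of them. Each member of $\Irr(\wh H|\lambda)$ occurs for some $\chi$, and (1) follows.

Identify $\Irr(V^*)$ with $V$. A linear character $v$ of $V^*$ extends to $V^*\rtimes\wh{E_v}$. By the Clifford correspondence and Gallagher's theorem, exactly $k_\alpha(E_v)$ irreducible characters lie over both $v$ and $\lambda$. This gives (2), and (3) follows by applying (1) to $V^*\rtimes H\le V^*\rtimes E$.

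For (4), the $E$-orbits on $V$ correspond to the pairs formed by an orbit representative $u\in U$ and an $E_u$-orbit on $W$.

For (5), note that $N\le E_v$ for all $v$. By the Clifford correspondence, $K(E,V,\alpha)$ is the sum of $|\Irr(\wh{E_v\cap E_\eta}\,|\,\eta)|$ over the $E$-orbits of pairs $(v,\eta)\in V\times\Irr(\wh N|\lambda)$. By \eqref{eq:triple}, the orbits containing a pair with $\eta=\theta$ contribute $K(E_\theta/N,V,\alpha_\theta)$.
\end{proof}

We need the following two deep theorems.

\begin{thm}[Howlett--Isaacs \cite{hi}, Higgs \cite{higgs}]\label{thm:higgs}
If $k_\alpha(E)\le2$ for some cocycle $\alpha$, then $E$ is solvable.
\end{thm}

\begin{thm}\label{thm:small}
Let $B$ be a block with a normal defect group $D$. If $k(B)=2$, then $|D|=2$. If $k(B)=3$, then $|D|=3$. If $k(B)=4$, then $|D|\in\{4,5\}$.
\end{thm}
\begin{proof}
These statements are due to Brandt \cite{brandt}, to K\"ulshammer, Navarro, Sambale and Tiep \cite{knst}, and to Mart\'inez, Rizo and Sanus \cite{mrs}, respectively. The last two are proved for blocks satisfying the Alperin--McKay conjecture, which is trivially true when $D$ is normal.
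\end{proof}

The next lemma controls the effect of a cocycle on a group of scalars.

\begin{lem}\label{lem:central}
Let $Z$ be a cyclic central subgroup of order $z$ of a group $H$, and let $\alpha$ be a cocycle of $H$. Define $H_1\le H$ by $\wh{H_1}=\Cen_{\wh H}(\wh Z)$, and put $c=|H:H_1|$.
\begin{description}
\item[(1)] $Z\le H_1\unlhd H$, the group $H/H_1$ is cyclic, and $c$ divides $z$.
\item[(2)] Let $Z\le L\le H_1$, and suppose that $k_\beta(L/Z)\ge\kappa$ for all cocycles $\beta$ of $L/Z$. Then $k_\alpha(H)\ge z\kappa/|H:L|$.
\item[(3)] $k_\alpha(H)\ge z/c$. If $H$ is nonsolvable, then $k_\alpha(H)\ge3z/c$.
\item[(4)] If $H=ZX$, where $X$ is quasisimple with trivial Schur multiplier and $\Zen(X)\le Z$, then $k_\alpha(H)=z\,k(X)/|\Zen(X)|$.
\end{description}
\end{lem}
\begin{proof}
Write $\wh Z=\langle x\rangle A$, an abelian group. The map $g\mapsto[x,g]$ is a homomorphism from $\wh H$ to $A$ with kernel $\wh{H_1}$. Its image has exponent dividing $z$, because $x^z\in A$. This proves (1).

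The $z$ characters in $\Irr(\wh Z|\lambda)$ are invariant in $\wh L$. So $k_\alpha(L)\ge z\kappa$ by \eqref{eq:triple}, and Lemma \ref{lem:count}(1) yields (2). For (3), take $L=H_1$ and use Theorem \ref{thm:higgs}.

In (4) we have $H_1=H$ and $\wh X=A\times X_0$ with $X_0\cong X$. Hence $\wh H$ is the central product of $\wh Z$ and $X_0$. Each irreducible character of $X_0$ therefore has $z/|\Zen(X)|$ extensions lying over $\lambda$.
\end{proof}

\subsection{Quasisimple groups and groups of symplectic type}

Let $r$ be a prime. A nonabelian $r$-group $X$ will be called \emph{of symplectic type} if $\Zen(X)$ is cyclic and $X/\Zen(X)$ is elementary abelian. In that case $|X:\Zen(X)|=r^{2\ell}$ for some $\ell$, and the faithful irreducible characters of $X$ have degree $r^\ell$. The automorphisms centralizing $\Zen(X)$ preserve the commutator form on $X/\Zen(X)$, and modulo the $r^{2\ell}$ inner automorphisms they embed in $\Sp_{2\ell}(r)$. If $|\Zen(X)|=2$, they also preserve the quadratic form given by squaring.

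For a faithful $\theta\in\Irr(X)$, let $a(X,\theta)$ be the number of automorphisms of $X$ that fix $\theta$. These automorphisms centralize $\Zen(X)$.

\begin{lem}\label{lem:aut}
Let $p\ge11$, and let $X$ be a $p'$-group which is quasisimple or of symplectic type. Let $\theta\in\Irr(X)$ be faithful of degree $\delta$, and put $a=a(X,\theta)$.
\begin{description}
\item[(1)] If $\delta\ge9$, then $a\le2p^{\delta-2}$.
\item[(2)] Suppose that $\delta\le8$ and $X$ is quasisimple. Let $S=X/\Zen(X)$, and let $\varepsilon$ be the exponent of $\Out(S)$. Then either $\varepsilon|\Aut(S)|<(11^\delta-1)/3$, or $(X,\delta,a)$ appears in the following list.
\[
\begin{array}{lcr@{\qquad\qquad}lcr}
X&\delta&a&X&\delta&a\\ \hline
\SL_2(5)&2&60&\PSU_4(2)&5&25920\\
\PSL_2(7)&3&168&6.\PSL_3(4)&6&40320\\
3.\A_6&3&360&2.\mathrm J_2&6&604800\\
2.\A_7&4&2520&6.\PSU_4(3)&6&6531840\\
\Sp_4(3)&4&25920&2.\Omega_8^+(2)&8&348364800
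\end{array}
\]
\item[(3)] In all cases $a\le p^{\delta+1}$. For $\delta=2,3,4$ we have $a\le60,\ 360,\ 25920$, respectively.
\end{description}
\end{lem}
\begin{proof}
Suppose that $X$ is of symplectic type and $\delta=r^\ell$. Then $a\le\delta^2|\Sp_{2\ell}(r)|<\delta^{2\ell+3}$, which is at most $2\cdot11^{\delta-2}$ when $\delta\ge9$. For $\delta=2,3,4,5,7,8$ the numbers $\delta^2|\Sp_{2\ell}(r)|$ are
\begin{equation}\label{eq:symp}
24,\quad216,\quad11520,\quad3000,\quad16464,\quad92897280 .
\end{equation}
So (1) and (3) hold for these groups.

Now let $X$ be quasisimple, so that $a\le|\Aut(S)|$. Let $R$ be the least degree of a nontrivial irreducible complex projective representation of $S$. By \cite{hm} and \cite{atlas}, the groups with $R\le8$ are the following.
\[
\begin{array}{lcrc@{\qquad\qquad}lcrc}
S&R&|\Aut(S)|&\varepsilon&S&R&|\Aut(S)|&\varepsilon\\ \hline
\A_5&2&120&2&\mathrm J_2&6&1209600&2\\
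\PSL_2(7)&3&336&2&\PSU_4(3)&6&26127360&4\\
\A_6&3&1440&2&\PSL_2(8)&7&1512&3\\
\A_7&4&5040&2&\A_8&7&40320&2\\
\PSU_4(2)&4&51840&2&\Sp_6(2)&7&1451520&1\\
\PSL_2(11)&5&1320&2&\PSL_2(17)&8&4896&2\\
\PSL_2(13)&6&2184&2&\A_9&8&362880&2\\
\PSU_3(3)&6&12096&2&\Omega_8^+(2)&8&1045094400&6\\
\PSL_3(4)&6&241920&6&&&&
\end{array}
\]
The covers of $\PSU_4(3)$ have no irreducible character of degree $7$ or $8$. Comparing $\varepsilon|\Aut(S)|$ with $(11^\delta-1)/3$ therefore leaves the ten pairs $(X,\delta)$ in (2), and their values of $a$ are read from \cite{atlas}. The two tables also give (3) for $\delta\le8$.

It remains to prove (1). In the second table $|\Aut(S)|<2\cdot11^7$, except for $\Omega_8^+(2)$, where $\delta\ge9$ forces $\delta\ge28$. If $S=\A_n$ with $n\ge10$, then $\delta\ge n-1$ and $p\ge n+1$, so
\[
 a\le n!\le2(n+1)^{n-3}\le2p^{\delta-2}.
\]
Finally, let $S$ be sporadic or of Lie type with $R\ge9$. The lower bounds for $R$ in \cite{ls} and the exact values in \cite{hm,atlas} give $|\Aut(S)|\le2\cdot11^{R-2}$ unless $S=\mathrm{Suz}$. The closest cases are $\PSU_5(2)$, $\mathrm G_2(4)$ and $\mathrm{PSp}_6(3)$, with $R=10,12,13$ and $|\Aut(S)|$ less than $3\cdot10^7$, $6\cdot10^8$, $10^{10}$. For $S=\mathrm{Suz}$ we have $R=12$ and $p\ge17$, and $|\Aut(S)|<9\cdot10^{11}<2\cdot17^{10}$.
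\end{proof}

\section{Minimal counterexamples}

In this section we show that a smallest counterexample to Theorem \ref{thmC} is a primitive linear group, and we derive three inequalities that it must satisfy.

\begin{hy}\label{hy}
Let $E$ be a $p'$-group, $V\neq0$ an $\F_pE$-module and $\alpha$ a cocycle of $E$ with $K(E,V,\alpha)<\sigma(p)$. Assume that $|E||V|$ is least possible among all such triples for the prime $p$.
\end{hy}

\begin{prop}\label{prop:prim}
Assume Hypothesis \ref{hy}. Then $V$ is a faithful, irreducible and primitive $E$-module of dimension at least $2$, and $p\ge11$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:count}(5) and minimality, $V$ is faithful. Suppose that $V$ is reducible. By Maschke's theorem $V=W\oplus U$ with $W,U\ne0$. The term $u=0$ in Lemma \ref{lem:count}(4) is $K(E,W,\alpha)$, which is at least $\sigma(p)$ by minimality. So $V$ is irreducible.

Suppose that $E$ permutes transitively the summands of $V=W_1\oplus\dots\oplus W_t$, where $t\ge2$. Let $H=\Nor_E(W_1)$ and $U=W_2\oplus\dots\oplus W_t$. The number of nonzero components of a vector in $U$ is $H$-invariant and takes the $t$ values $0,\dots,t-1$. Hence $H$ has at least $t$ orbits on $U$. By Lemma \ref{lem:count}(3),(4) and minimality,
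\[
 t\,K(E,V,\alpha)\ \ge\ K(H,V,\alpha)\ =\sum_{u\in U/H}K(H_u,W_1,\alpha)\ \ge\ t\,\sigma(p),
\]
a contradiction. So $V$ is primitive.

If $\dim V=1$, then $E$ is cyclic of some order $e\mid p-1$, and $K(E,V,\alpha)=e+(p-1)/e\ge\sigma(p)$. So $\dim V\ge2$.

Finally, the group $G=V^*\rtimes\wh E$ has $\Cen_G(V^*)=V^*\times A$. Hence $\Irr(G|\lambda)$ is the set of characters of one $p$-block, with normal defect group $V^*$ \cite[Theorem 10.20]{navarro}. This block has $K(E,V,\alpha)\ge2$ characters. As $\sigma(2),\sigma(3),\sigma(5),\sigma(7)$ are $2,3,4,5$, Theorem \ref{thm:small} shows that $p\ge11$.
\end{proof}

The description in the next lemma is standard for primitive linear groups. We include a proof in order to fix the field.

\begin{lem}\label{lem:structure}
Assume Hypothesis \ref{hy}. Let $Z$ be a maximal abelian normal subgroup of $E$. Then there are normal subgroups $Z\le N\le E_0$ of $E$ and a power $q=p^f$ with the following properties.
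\begin{description}
\item[(1)] $|E:E_0|\le f$, and $V$ is an $\F_qE_0$-module on which $Z$ acts by scalars. Moreover, $\Cen_{E_0}(N)=Z$.
\item[(2)] $N$ is a central product $ZX_1\cdots X_s$ with $s\ge1$. Each $X_i$ is quasisimple or of symplectic type, and those of symplectic type belong to distinct primes.
\item[(3)] The restriction of $V$ to $X_i$ has a unique irreducible Brauer constituent $\theta_i$, which is faithful. If $\delta_i=\theta_i(1)$, then $\Delta=\delta_1\cdots\delta_s$ divides $\dim_{\F_q}V$.
\item[(4)] $|E_0:Z|\le\pi\prod_ia(X_i,\theta_i)$, where $\pi$ is the number of permutations of $\{1,\dots,s\}$ preserving the degrees $\delta_i$.
\item[(5)] If $s=1$ and $X_1$ is an $r$-group with $\delta_1=r^\ell$, then $Y=E_0/N$ embeds in $\Sp_{2\ell}(r)$, and $\mathrm O_r(Y)=1$.
\end{description}
\end{lem}
\begin{proof}
Every normal subgroup of $E$ acts homogeneously on $V$. In particular, $Z$ is cyclic and acts fixed-point-freely. Let $C=\Cen_E(Z)$ and $N=\mathrm F^*(C)$. An abelian normal subgroup of $E$ inside $C$ lies in $Z$, by maximality. Hence $\Cen_C(N)=\Zen(N)=Z$.

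Let $\F_q$ be the center of the simple algebra $\mathrm{End}_{\F_pN}(V)$. It contains $Z$, and $E$ acts on it by field automorphisms. Let $E_0$ be the kernel of this action. Then $N\le E_0\le C$, and (1) holds. Over $\F_q$, the $N$-module $V$ is a multiple of an absolutely irreducible module $W$.

Let $X$ be a nonabelian Sylow $r$-subgroup of $\mathrm F(C)$. Then $\Zen(X)=X\cap Z$. If $X$ had class $j\ge3$, then $\gamma_{j-1}(X)$ would be an abelian normal subgroup of $E$ not contained in $Z$. So $X$ has class $2$. If $X/\Zen(X)$ had exponent $r^b$ with $b\ge2$, the $r^{b-1}$-th powers in $X$ would generate such a subgroup. Thus $X$ is of symplectic type. Let $X_1,\dots,X_s$ be these Sylow subgroups together with the components of $C$.

Suppose that $s=0$. Then $C=Z$, and $|E:Z|\le n$, where $n=\dim_{\F_p}V\ge2$. By Lemma \ref{lem:count}(3),
\[
 K(E,V,\alpha)\ \ge\ \frac1n\Big(|Z|+\frac{p^n-1}{|Z|}\Big)\ \ge\ \frac{2\sqrt{p^n-1}}{n}\ >\ \frac{p+1}{2}\ \ge\ \sigma(p)-1 ,
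\]
which is impossible. This proves (2).

The module $W$ is a tensor product of irreducible modules for the factors of $N$, and (3) follows. The group $E_0$ permutes the $X_i$ and fixes the Brauer character of $W$. Since $\Cen_{E_0}(N)=Z$, we obtain (4) and the embedding in (5). The preimage of $\mathrm O_r(Y)$ is a nilpotent normal subgroup of $C$, so it lies in $N$.
\end{proof}

From now on we keep this notation. We apply Lemma \ref{lem:central} to $Z\le E_0$, and we set
\[
 \ol E=E_0/Z,\quad d=\dim_{\F_q}V,\quad z=|Z|,\quad m=|\ol E|,\quad k=k_\alpha(E_0),\quad \mu=\frac{zm}{k}.
\]
Thus $z$ divides $q-1$, and the integer $c$ of Lemma \ref{lem:central} divides $z$ and is the order of a cyclic quotient of $\ol E$. Part (3) of that lemma reads
\begin{equation}\label{eq:mu}
 \mu\le mc,\qquad\text{and}\qquad\mu\le mc/3\ \text{ if $\ol E$ is nonsolvable}.
\end{equation}
Let $\omega$ be the number of orbits of $E_0$ on the nonzero vectors, so that $\omega\ge(q^d-1)/(zm)$. Put $h=f(\sigma(p)-1)$. Then $h\le(q+1)/2$, and for $q=11,13,17,19$ we have $h=6,6,7,8$.

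\begin{lem}\label{lem:ineq}
Assume Hypothesis \ref{hy}. Then
\begin{description}
\item[(1)] $k+\omega\le h$;
\item[(2)] $m\ge2(q^d-1)/(q-1)^2>2q^{d-2}$;
\item[(3)] $\mu\ge4(q^d-1)/h^2\ge(11^d-1)/9$. In particular, $\mu$ is at least the corresponding entry below.
\end{description}
\[
\begin{array}{l|cccccc}
&d=2&d=3&d=4&d=5&d=6&d=8\\ \hline
q\ge11&13&147&1626&17894&196840&\\
q\ge13&14.6&&3173&&&9\cdot10^7\\
q\ge17&&&&&&5\cdot10^8\\
q\ge29&&&12573&&10^7&
\end{array}
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:count}(3), we have $k+\omega\le K(E_0,V,\alpha)\le fK(E,V,\alpha)\le h$. Hence $\omega\le(q-1)/2$, and (2) follows from $z\le q-1$. Also $(q^d-1)/\mu\le k\omega\le h^2/4$, which is the first inequality in (3). For the remaining bounds, use the exact value of $h$ when $q\le19$. When $q\ge23$, use that $16(q^d-1)/(q+1)^2$ increases with $q$.
\end{proof}

\section{Primitive linear groups}

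We now show that Hypothesis \ref{hy} cannot hold. The first step is to bound the dimension.

\begin{prop}\label{prop:one}
Assume Hypothesis \ref{hy}. Then $s=1$ and $d=\delta_1\le8$.
\end{prop}
\begin{proof}
Let $M=\pi\prod_ia(X_i,\theta_i)$. Lemmas \ref{lem:structure} and \ref{lem:ineq}(2) give
\begin{equation}\label{eq:M}
 M\ge m>2q^{d-2}\ge2q^{\Delta-2}.
\end{equation}
We use the bounds of Lemma \ref{lem:aut}(3) throughout, and we order the factors so that $\delta_1\le\dots\le\delta_s$.

\smallskip
\textbf{Claim 1.} Either $s=1$ and $\delta_1\le8$, or $s=2$ and $\delta_1=\delta_2=2$.

If $s=1$, this follows from Lemma \ref{lem:aut}(1). For every other sequence of degrees we show that $M\le2q^{\Delta-2}$, contrary to \eqref{eq:M}.

For the sequences $(2,3)$, $(2,4)$, $(3,3)$ and $(2,2,2)$, the number $M$ is at most $21600$, $1555200$, $259200$ and $1296000$. In each case this is less than $2\cdot11^{\Delta-2}$. For $(2,\delta_2)$ with $\delta_2\ge5$, we have $M\le q^{\delta_2+3}\le q^{\Delta-2}$. For $(\delta_1,\delta_2)$ with $\delta_1\ge3$ and $\delta_2\ge4$, we have $M\le2q^{\delta_1+\delta_2+2}\le2q^{\Delta-2}$.

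Each remaining sequence arises from one of these by adjoining terms. Adjoining $\delta$ to a sequence of length $s$ and product $\Delta\ge6$ multiplies the upper bound for $M$ by at most
\[
 (s+1)q^{\delta+1}\le q^{\Delta-3}q^{\delta+1}\le q^{(\delta-1)\Delta}.
\]
So the inequality is preserved.

\smallskip
\textbf{Claim 2.} $d=\Delta$.

Otherwise $d\ge2\Delta$. If $s=1$ and $\Delta\ge3$, then $M\le q^{\Delta+1}\le q^{d-2}$. If $\Delta=2$, then $M\le60<q^2$. If $s=2$, then $M\le7200<q^6$. All of these contradict \eqref{eq:M}.

\smallskip
\textbf{Claim 3.} $s=1$.

Otherwise $d=4$, and each $X_i$ is $\SL_2(5)$ or a $2$-group. At most one of them is a $2$-group. If one is, then $\ol E=T\times\A_5$ with $(\Cy_2)^2\le T\le\Sy_4$. Here $mc\le60\cdot48$, so $\mu\le960$ by \eqref{eq:mu}.

If neither is, then $N/Z\cong\A_5\times\A_5$ has index at most $2$ in $\ol E$. Since $k_\beta(\A_5)\in\{4,5\}$ for all $\beta$, Lemma \ref{lem:central}(2) applies with $L=N$ and $\kappa=16$. So $k\ge8z$ and $\mu\le900$. Both bounds contradict Lemma \ref{lem:ineq}(3).
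\end{proof}

We write $X=X_1$ in the rest of this section.

\subsection{Normal subgroups of symplectic type}

\begin{prop}\label{prop:symp}
Assume Hypothesis \ref{hy}. Then $X$ is not of symplectic type.
\end{prop}
\begin{proof}
Suppose that $X$ is an $r$-group of symplectic type, and let $Y=E_0/N$. Then $d\in\{2,3,4,5,7,8\}$, $m=d^2|Y|$ and $r\mid z$. By \eqref{eq:symp} and Lemma \ref{lem:ineq}(2), we have $d\ne5,7$; note that for $d=5$ the latter gives $m\ge3221$. If $r=2$ and $4\nmid z$, then $Y$ preserves a quadratic form.

\smallskip
\textbf{Claim 1.} $d\ne2$.

If $d=2$, then $\ol E$ is $(\Cy_2)^2$, $\A_4$ or $\Sy_4$. In the first case $\mu\le mc\le8$, which is too small. In the other two, let $L/Z=\ol E'$, which is $(\Cy_2)^2$ or $\A_4$, respectively. By Lemma \ref{lem:central}(1), $\wh Z$ is central in $\wh L$.

Choose noncommuting elements of $X$, and let $t$ be the commutator of their lifts in $\wh L$. Then $t\in\wh Z$, $t^2=1$, and $t$ maps to the involution of $Z$. So exactly half of the $z$ characters $\zeta\in\Irr(\wh Z|\lambda)$ have $\zeta(t)=1$. For these the class of $\alpha_\zeta$ on $L/Z$ is trivial, and there are $4$ irreducible characters of $\wh L$ over $\zeta$. For the others the class is nontrivial, and there is $1$ such character if $L/Z\cong(\Cy_2)^2$, and there are $3$ if $L/Z\cong\A_4$. By Lemma \ref{lem:count}(1),
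\[
 k\ge5z/6\ \text{ if }\ol E\cong\A_4,\qquad k\ge7z/4\ \text{ if }\ol E\cong\Sy_4 .
\]
In both cases $\mu\le14.4$, so $q=11$ and $z\in\{2,10\}$. If $\ol E\cong\A_4$, then $c=1$ and $\mu\le12$, which is too small. So $\ol E\cong\Sy_4$. For $z=2$ we get $k\ge4$ and $\omega\ge3$, and for $z=10$ we get $k\ge18$. This contradicts $k+\omega\le6$.

\smallskip
\textbf{Claim 2.} $d\ne3$.

If $d=3$, then $Y\le\SL_2(3)$ and $\mathrm O_3(Y)=1$. So $Y$ is $1$, $\Cy_2$, $\Cy_4$, $\mathsf Q_8$ or $\SL_2(3)$. In the first four cases $\mu\le mc\le144$.

In the last case, let $L/Z=\ol E'\cong(\Cy_3)^2\rtimes\mathsf Q_8$, of index $3$ in $\ol E$. For any cocycle $\beta$ of $L/Z$, the group $(\Cy_3)^2$ has $1$ or $9$ irreducible $\beta$-projective characters, so $\mathsf Q_8$ fixes one of them. As $\mathsf Q_8$ has trivial multiplier, \eqref{eq:triple} gives $k_\beta(L/Z)\ge5$. By Lemma \ref{lem:central}(2), $k\ge5z/3$ and $\mu\le130$. All cases contradict $\mu\ge147$.

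\smallskip
\textbf{Claim 3.} $d\ne4$.

Let $d=4$. As $2q^2<m\le11520$, we have $q<121$. So $f=1$ and $E_0=E$. A nonzero vector of $N/Z$ fixed by $Y$ would give an abelian normal subgroup of $E$ larger than $Z$. Since $N/Z$ is self-dual, it follows that $[N/Z,Y]=N/Z$. Hence $c$ is the order of a cyclic quotient of $Y\le\Sp_4(2)\cong\Sy_6$.

Suppose that $Y$ is solvable. As $\mathrm O_2(Y)=1$, the Fitting subgroup of $Y$ has odd order. So $Y$ embeds in $\Sy_3\wr\Cy_2$ or in $\Cy_5\rtimes\Cy_4$, and $|Y|\le72$ and $c|Y|\le144$. Thus $\mu\le2304$, which forces $q=11$ and $z\in\{2,10\}$.
If $z=2$, then $\omega\ge14640/2304>6$. If $z=10$ and $c\le2$, then $k\ge5$ and $\omega\ge2$. If $z=10$ and $5\mid c$, then $Y\cong\Cy_5$ and $\omega>18$. Each possibility contradicts $k+\omega\le6$.

So $Y$ is $\A_5$, $\Sy_5$, $\A_6$ or $\Sy_6$, and $c\le2$. In the first two cases $\mu\le1280$ by \eqref{eq:mu}, which is too small. In the other two, $Y$ preserves no nonzero quadratic form, so $4\mid z$ and $q\equiv1\pmod4$. For $Y\cong\A_6$ we have $\mu\le1920$, which is too small as $q\ge13$.

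For $Y\cong\Sy_6$ we have $\mu\le7680$, so $q\in\{13,17\}$. Here $k\ge3z/2\ge6$. If $q=13$, then $k+\omega\ge7>h$. If $q=17$, then either $z=4$ and $\omega\ge2$, or $z\ge8$ and $k\ge12$. In both cases $k+\omega>7=h$.

\smallskip
\textbf{Claim 4.} Final contradiction.

We are left with $d=8$. Then $64|Y|>2\cdot11^6$, so $|Y|>51840$. As $51840$ is the largest order of a proper subgroup of $\Sp_6(2)$, we have $Y=\Sp_6(2)$. Hence $4\mid z$ and $q\ge13$. Also $\ol E$ is perfect, so $c=1$ and $\mu\le92897280/3<9\cdot10^7$. This contradicts Lemma \ref{lem:ineq}(3).
\end{proof}

\subsection{Quasisimple normal subgroups}

\begin{prop}\label{prop:quasi}
Assume Hypothesis \ref{hy}. Then $X$ is not quasisimple.
\end{prop}
\begin{proof}
Suppose that $X$ is quasisimple, and let $S=X/\Zen(X)$. Then $S\le\ol E\le\Aut(S)$, and $c$ divides both $|\ol E:S|$ and the exponent $\varepsilon$ of $\Out(S)$. By \eqref{eq:mu} and Lemma \ref{lem:ineq}(3),
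\[
 \varepsilon|\Aut(S)|\ge3\mu\ge(11^d-1)/3 .
\]
So $(X,d,a)$ is one of the ten triples in Lemma \ref{lem:aut}(2), with $m\le a$ and $c\le a/|S|\le2$. We compare each of them with the table in Lemma \ref{lem:ineq}.

For $X=\PSL_2(7)$, $3.\A_6$, $2.\A_7$, $\PSU_4(2)$ and $6.\PSL_3(4)$, the bound \eqref{eq:mu} gives $\mu\le56$, $120$, $840$, $8640$ and $26880$, respectively. All of these are too small.

The groups $X=\SL_2(5)$, $\Sp_4(3)$ and $2.\mathrm J_2$ have trivial multiplier, and they have $9$, $34$ and $38$ conjugacy classes. In these cases $E_0=ZX$, so Lemma \ref{lem:central}(4) gives
\[
 \mu=\frac{40}{3},\qquad\mu=\frac{25920}{17}<1525,\qquad\mu=\frac{604800}{19}<32000,
\]
respectively. The only possibility left is $X=\SL_2(5)$ with $q=11$. But then $k=9z/2\ge9>h$.

Let $X=6.\PSU_4(3)$. Then $6\mid z$, so $k\ge3z/2\ge9$. Hence $q>19$, and $q\ge31$ because $6\mid q-1$. But $\mu\le6531840\cdot2/3<10^7$, a contradiction.

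Finally, let $X=2.\Omega_8^+(2)$. Then $\mu\le348364800\cdot2/3<5\cdot10^8$, so $q\le13$ and $h=6$. The multiplier of $S$ is a $2$-group, so every element of odd order in $S$ is $\beta$-regular for every cocycle $\beta$. As $S$ has elements of orders $1,3,5,7,9$ and $15$, we obtain $k_\beta(S)\ge6$. Lemma \ref{lem:central}(2) with $L=ZX$ now gives $k\ge3z\ge6$. Thus $k+\omega\ge7$, a contradiction.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thmC}]
If the theorem is false, then some triple satisfies Hypothesis \ref{hy}. By Lemma \ref{lem:structure} and Proposition \ref{prop:one}, it has a single factor $X$, which is of symplectic type or quasisimple. This contradicts Propositions \ref{prop:symp} and \ref{prop:quasi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(1) We use the standard facts on roots of blocks in \cite[Chapter 9]{navarro}. Let $C=D\Cen_G(D)$, and let $b$ be a block of $C$ with $b^G=B$. Its canonical character $\theta$ has defect zero as a character of $C/D$. Let $T$ be the stabilizer of $\theta$ in $\Nor_G(D)$. Then $E=T/C$ is a $p'$-group, and it acts on the nonzero $\F_p$-space $V=\Omega_1(\Zen(D))$. As in \eqref{eq:triple}, there is a cocycle $\alpha$ of $E$ with
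\[
 |\Irr(H|\theta)|=k_\alpha(H/C)\qquad\text{whenever }C\le H\le T.
\]

For $u\in V$, put $b_u=b^{\Cen_G(u)}$. This block has defect group $D$ and induces $B$. Suppose that $(u,b_u)^g=(u',b_{u'})$ with $u,u'\in V$ and $g\in G$. Then $(D^g,b^g)$ and $(D,b)$ both consist of a defect group of $b_{u'}$ and a root for it, so they are conjugate in $\Cen_G(u')$. Hence $g$ can be chosen in $T$, and $u$ and $u'$ lie in the same $E$-orbit. Brauer's formula \cite[Theorem 5.12]{navarro} expresses $k(B)$ as the sum of $l(b')$ over the conjugacy classes of pairs $(x,b')$, where $x$ is a $p$-element and $b'$ is a block of $\Cen_G(x)$ inducing $B$. Therefore
\begin{equation}\label{eq:brauer}
 k(B)\ \ge\sum_{u\in V/E}l(b_u).
\end{equation}

Fix $u\in V$, and let $N_u=\Nor_G(D)\cap\Cen_G(u)$. The stabilizer of $\theta$ in $N_u$ is $\Cen_T(u)$, and $\Cen_T(u)/C=E_u$. By the Clifford correspondence, $|\Irr(N_u|\theta)|=k_\alpha(E_u)$.

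Let $\psi\in\Irr(N_u|\theta)$. Then $D\le\ker\psi$. Since $E_u$ is a $p'$-group, the $p$-part of $\psi(1)$ is the $p$-part of $|N_u:D|$. Moreover, $\psi$ lies in $b^{N_u}$, the unique block of $N_u$ covering $b$, and this block induces $b_u$. So the pairs $(D,\psi)$ are $k_\alpha(E_u)$ pairwise nonconjugate $b_u$-weights. By hypothesis, $l(b_u)\ge k_\alpha(E_u)$. Now \eqref{eq:brauer} and Theorem \ref{thmC} give
\[
 k(B)\ge K(E,V,\alpha)\ge\sigma(p).
\]

(2) By hypothesis, we may replace $B$ by its Brauer correspondent and so assume that $D\unlhd G$. By K\"ulshammer's theorem \cite{kul}, over a suitable complete discrete valuation ring $B$ is Morita equivalent to a twisted group algebra of $D\rtimes E$, for a $p'$-group $E$ and a cocycle $\alpha$ of $E$. Such an equivalence preserves heights. Hence $k_0(B)$ is the number of characters of $p'$-degree in $\Irr(D\rtimes\wh E\,|\,\lambda)$.

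Every irreducible character of $(D/\Phi(D))\rtimes\wh E$ has $p'$-degree, by It\^o's theorem. So Lemma \ref{lem:count}(2) and Theorem \ref{thmC} yield
\[
 k_0(B)\ge K\big(E,(D/\Phi(D))^*,\alpha\big)\ge\sigma(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
The Alperin--McKay conjecture holds for $p$-solvable groups by Dade \cite{dade80} and by Okuyama and Wajima \cite{ow}. So (1) follows from Theorem \ref{thmA}(2).

For (2), let $P$ be a Sylow $p$-subgroup of $G$. By the McKay conjecture, proved by Cabanes and Sp\"ath \cite{cs}, the groups $G$ and $\Nor_G(P)$ have the same number of irreducible characters of $p'$-degree. Write $\Nor_G(P)/\Phi(P)=(P/\Phi(P))\rtimes E$ with $E$ a $p'$-group. All irreducible characters of this quotient have $p'$-degree, and there are $K(E,(P/\Phi(P))^*,1)\ge\sigma(p)$ of them.

The theorem of \cite{openai} states that, for every prime $p$ and every $p$-block $b$ of a finite group, $l(b)$ is the number of conjugacy classes of $b$-weights. With it, Theorem \ref{thmA}(1) applies to every block of positive defect. Since $e+(p-1)/e\ge2\sqrt{p-1}$ for all $e>0$, we obtain (3).
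\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{alperin} J. L. Alperin, Weights for finite groups, \emph{Proc. Sympos. Pure Math.} 47 (1987), 369--379.
\bibitem{brandt} J. Brandt, A lower bound for the number of irreducible characters in a block, \emph{J. Algebra} 74 (1982), 509--515.
\bibitem{brauer} R. Brauer, Representations of finite groups, in \emph{Lectures on Modern Mathematics I}, Wiley, 1963, 133--175.
\bibitem{cs} M. Cabanes and B. Sp\"ath, The McKay conjecture on character degrees, \emph{Ann. of Math.}; arXiv:2410.20392.
\bibitem{ck} B. \c{C}\i narc\i\ and T. M. Keller, A new lower bound for the number of conjugacy classes, \emph{Proc. Amer. Math. Soc.} 152 (2024).
\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.
\bibitem{dade66} E. C. Dade, Blocks with cyclic defect groups, \emph{Ann. of Math.} 84 (1966), 20--48.
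\bibitem{dade80} E. C. Dade, A correspondence of characters, \emph{Proc. Sympos. Pure Math.} 37 (1980), 401--403.
\bibitem{ernest} J. A. Ernest, Central intertwining numbers for representations of finite groups, \emph{Trans. Amer. Math. Soc.} 99 (1961), 499--508.
\bibitem{hk} L. H\'ethelyi and B. K\"ulshammer, On the number of conjugacy classes of a finite solvable group, \emph{Bull. London Math. Soc.} 32 (2000), 668--672.
\bibitem{higgs} R. J. Higgs, Groups with two projective characters, \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988), 5--14.
\bibitem{hm} G. Hiss and G. Malle, Low-dimensional representations of quasi-simple groups, \emph{LMS J. Comput. Math.} 4 (2001), 22--63; Corrigenda, 5 (2002), 95--126.
\bibitem{hi} R. B. Howlett and I. M. Isaacs, On groups of central type, \emph{Math. Z.} 179 (1982), 555--569.
\bibitem{hs} N. N. Hung and A. A. Schaeffer Fry, On H\'ethelyi--K\"ulshammer's conjecture for principal blocks, \emph{Algebra Number Theory} 17 (2023).
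\bibitem{hsv} N. N. Hung, A. A. Schaeffer Fry and C. Vallejo, Height zero characters in principal blocks, \emph{J. Algebra} 622 (2023).
\bibitem{isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.
\bibitem{jz} F. Jiang and Y. Zeng, Finite groups with exactly two nonlinear irreducible $p$-Brauer characters, arXiv preprint, 2025.
\bibitem{keller} T. M. Keller, Lower bounds for the number of conjugacy classes of finite groups, \emph{Math. Proc. Cambridge Philos. Soc.} 147 (2009), 567--577.
\bibitem{kul} B. K\"ulshammer, Crossed products and blocks with normal defect groups, \emph{Comm. Algebra} 13 (1985), 147--168.
\bibitem{knst} B. K\"ulshammer, G. Navarro, B. Sambale and P. H. Tiep, Finite groups with two conjugacy classes of $p$-elements and related questions for $p$-blocks, \emph{Bull. London Math. Soc.} 46 (2014), 305--314.
\bibitem{ls} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974), 418--443.
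\bibitem{mm} G. Malle and A. Mar\'oti, On the number of $p'$-degree characters in a finite group, \emph{Int. Math. Res. Not.} (2016), 6118--6132.
\bibitem{maroti} A. Mar\'oti, A lower bound for the number of conjugacy classes of a finite group, \emph{Adv. Math.} 290 (2016), 1062--1078.
\bibitem{mrs} J. M. Mart\'inez, N. Rizo and L. Sanus, The blocks with four irreducible characters, available on arXiv.
\bibitem{navarro} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.
\bibitem{ow} T. Okuyama and M. Wajima, Character correspondence and $p$-blocks of $p$-solvable groups, \emph{Osaka J. Math.} 17 (1980), 801--806.
\bibitem{openai} OpenAI, The Blockwise Alperin Weight Conjecture, preprint, September 2026, \texttt{github.com/openai/math}.
\end{thebibliography}

\end{document}
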